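\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title[Stability index at every point]{Stability index for chaotically driven monotone maps: every point and exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^1}}
\newcommand{\hS}{{\hat S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ppl}{\varphi_{\infty}}
\newcommand{\hppl}{\hat{\varphi}_{\infty}}
\newcommand{\mac}{{\mu_{\rm ac}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{example}{Example}
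\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We consider chaotically driven monotone interval maps whose pullback attractor lies below a graph $\ppl$ that is positive almost everywhere but not bounded away from zero. For concave fibre maps, Keller computed the stability index of this attractor at regular points whose fibre and base exponents satisfy $\Gamma+\Lambda\neq0$.

We determine the upper and lower indices at every point, without concavity. For smooth expanding and for Anosov drives, the index exists at a point if and only if the ratio of the two finite-time exponents converges, and it vanishes in the critical case. For expanding Markov drives we also pass from exponents to asymptotic equivalence. Under a non-lattice condition, $m\{\ppl<y\}\sim Ky^{s_*}$ with an identified constant $K$, and the part of a small box that is missed by the attractor is given to first order by a conformal measure.
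\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $h$ be an increasing map with $h(0)=0$ and $h'(0)=1$, and iterate $x\mapsto rh(x)$ with a factor $r$ that is supplied anew at each step by a chaotic system. Suppose that $0$ repels on average, but attracts along some exceptional orbits of the drive. The pullback attractor is then the region below a graph $\ppl$ that is positive almost everywhere and yet comes arbitrarily close to zero over every open set. What fraction of a small box standing on the zero line belongs to the attractor? The stability index of Podvigina and Ashwin \cite{PA} answers this question on a logarithmic scale.

For concave $h$, Keller \cite{Ke14} showed that the set $\{\ppl<y\}$ has Lebesgue measure $y^{s_*+o(1)}$, where $s_*$ is a zero of a pressure function. His main theorem expresses the index through $s_*$, the fibre exponent $\Gamma$ and the base exponent $\Lambda$. It requires that both exponents exist, that $\Gamma+\Lambda\ne0$, and that the orbit satisfies a further regularity condition. Analogous formulas were later found for intermingled basins \cite{Ke17,GK} and for affine fibre maps \cite{WW}, and \cite{WW,GK} include Gibbs reference measures and multifractal spectra. These formulas, too, give exponents, at points that are typical for suitable invariant measures. In a piecewise linear model, Mohd Roslan and Ashwin \cite{MA} found a dense set of points at which the index does not exist.

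The present paper goes further in two directions. First, we compute the upper and lower indices at \emph{every} point (Theorems \ref{th:main}, \ref{th:every} and \ref{th:anosov}). This turns Keller's sufficient condition into a necessary and sufficient one, and it settles the case $\Gamma+\Lambda=0$. Second, we obtain the asymptotic size of the quantities themselves, not only of their logarithms (Theorems \ref{th:tail} and \ref{th:exact}).

\subsection{The class of systems}
Let $I=[0,a]$. The systems in \cite{Ke14} have the form $F(\theta,x)=(\hS\theta,\hat g(\theta)h(x))$ on $\Theta\times I$, where $\hS^{-1}$ has an expanding factor $S:\T\to\T$ and $\hat g$ is a function of the factor. The attractor then depends on the factor alone, so we formulate our assumptions there. Anosov drives with general multipliers are treated in Section \ref{ss:anosov}.

\begin{hypothesis}\label{h1}
A finite set $E$ cuts $\T$ into open intervals $I_1,\dots,I_p$. On each $I_j$ the map $S$ is injective and extends to the closure with H\"older continuous derivative, and $S(I_j)$ is an interval with endpoints in $E$. The transition matrix is primitive, and $|(S^n)'|\ge c\lambda^n$ for some $c>0$ and $\lambda>1$.
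\end{hypothesis}

We write $m$ for Lebesgue measure and $\mac$ for the absolutely continuous invariant probability. Pressure, periodic orbits and invariant measures refer to the topological Markov chain that codes $S$.

\begin{hypothesis}\label{h2}
The fibre maps $f_v:I\to I$, $v\in\T$, are continuous and nondecreasing, and they depend measurably on $v$. There are $A,\alpha>0$ and a function $g>0$, with $\log g$ H\"older continuous on each $I_j$, such that
\begin{equation}\label{eq:fibre}
\frac{g(v)\,x}{(1+Ax^\alpha)^{1/\alpha}}\le f_v(x)\le g(v)\,x\qquad(x\in I).
\end{equation}
\end{hypothesis}

\begin{hypothesis}\label{h3}
$\int\log g\,d\mac>0$, while $\int\log g\,d\mu<0$ for some invariant probability $\mu$.
\end{hypothesis}

Put $f_{n,v}=f_v\circ f_{Sv}\circ\dots\circ f_{S^{n-1}v}$. The sequence $f_{n,v}(a)$ is nonincreasing, and its limit $\ppl(v)$ is the upper boundary of the pullback attractor. It satisfies $\ppl(v)=f_v(\ppl(Sv))$. We use the notation
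\[
g_n=\prod_{i=0}^{n-1}g\circ S^i,\qquad G_n=\min_{0\le k\le n}g_k,\qquad L_n=\log|(S^n)'|,
\]
with $g_0=1$. At the countably many points whose orbit meets $E$, these functions are understood as limits from the right.

\begin{example}[\textbf{Concave maps}]
Let $h$ be increasing and concave, with $h(0)=0$, $h'(0)=1$ and $\alpha$-H\"older derivative. Then $x-Cx^{1+\alpha}\le h(x)\le x$, so $h(x)^{-\alpha}-x^{-\alpha}$ is nonnegative and bounded on $(0,a]$. Thus $f_v=g(v)h$ satisfies \eqref{eq:fibre}. This is the setting of \cite{Ke14}, which includes drives by baker transformations. Our $g$ is called $g\circ S$ there, so that the products $g_n$ agree. The regularity of $g$ is stated in that paper as a distortion bound, but its large deviation estimate \cite[Section 7]{Ke14} uses H\"older continuity, which we assume from the outset.
\end{example}

\section{Main results}
Hypotheses \ref{h1}--\ref{h3} are in force throughout. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ means that a ratio lies between two such constants.

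\subsection{Global scaling properties}
Let $\psi(s)$ be the pressure of $-\log|S'|-s\log g$, and let
\[
\LL_sw(v)=\sum_{St=v}\frac{w(t)}{|S'(t)|}\,g(t)^{-s}.
\]
The function $\psi$ is convex and analytic with $\psi(0)=0$. By Hypothesis \ref{h3}, $\psi'(0)<0$ and $\psi(s)\to\infty$ as $s\to\infty$. Hence $\psi$ has a unique positive zero $s_*$, it is negative on $(0,s_*)$, and $\psi'(s_*)>0$. Let $\nu$ be the probability measure with $\LL_{s_*}^*\nu=\nu$, and let $\zeta>0$ satisfy $\LL_{s_*}\zeta=\zeta$ and $\nu(\zeta)=1$.

We call $g$ \emph{non-lattice} if there is no $d>0$ such that the sums of $\log g$ over all periodic orbits belong to $d\mathbb Z$.

\begin{theorem}\label{th:tail}
\begin{enumerate}[1.]
\item $m\{\ppl<y\}\asymp y^{s_*}$ for $0<y\le a$.
\item If $g$ is non-lattice, then for every interval $J\subseteq\T$
\begin{equation}\label{eq:tail}
\lim_{y\to0}\,y^{-s_*}\,m\{t\in J:\ppl(t)<y\}=K\,\nu(J),
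\end{equation}
where
\begin{equation}\label{eq:K}
K=\frac1{s_*\psi'(s_*)}\int\zeta\cdot\Big(\ppl^{-s_*}-(g\cdot\ppl\circ S)^{-s_*}\Big)\,dm\in(0,\infty).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Taking logarithms in part 1 gives \cite[Theorem 1]{Ke14}, and integrating over $y$ first gives \cite[Theorem 2]{Ke14}. Part 2 is a result of Kesten--Goldie type \cite{Kes,Go}, and \eqref{eq:K} is modelled on Goldie's constant for independent coefficients. For linear recursions with dependent coefficients see \cite{Ro,Gh}.
\end{remark}

\begin{remark}
By Hypothesis \ref{h3} there are two periodic orbits on which $\log g$ has different averages. Therefore $rg$ is non-lattice for all but countably many $r>0$. The condition cannot be omitted: if $g$ takes values in $2^{\mathbb Z}$ and $f_v(x)=\min\{a,g(v)x\}$, then $\ppl/a\in2^{\mathbb Z}$ almost everywhere, and the limit in \eqref{eq:tail} does not exist for $J=\T$.
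\end{remark}

\subsection{Local scaling properties}
Let $U_\epsilon(v)=(v-\epsilon,v+\epsilon)$. The fraction of the box $U_\epsilon(v)\times[0,\epsilon]$ that belongs to the attractor is
\[
\Sigma_\epsilon(v)=\frac1{2\epsilon^2}\int_{U_\epsilon(v)}\min\{\ppl,\epsilon\}\,dm .
\]
Denote by $\underline\sigma_\pm(v)$ and $\overline\sigma_\pm(v)$ the lower and upper limits, as $\epsilon\to0$, of
\[
\frac{\log(1-\Sigma_\epsilon(v))}{\log\epsilon}\quad(\text{sign }+),\qquad
\frac{\log\Sigma_\epsilon(v)}{\log\epsilon}\quad(\text{sign }-).
\]
The \emph{stability index exists} at $v$ if both quotients converge, to $\sigma_+(v)$ and $\sigma_-(v)$ say. It is then $\sigma(v)=\sigma_+(v)-\sigma_-(v)$. The two limits are nonnegative and cannot both be positive.

We begin with the points whose own orbit carries all the relevant information. Call $v$ \emph{tame} if there are radii $r_n$ with $\log r_n=-L_n(v)+o(n)$ such that
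\begin{equation}\label{eq:tame}
g_k(t)\asymp g_k(v)\quad\text{and}\quad|(S^k)'(t)|\asymp|(S^k)'(v)|\qquad(k\le n,\ t\in U_{r_n}(v)),
\end{equation}
with constants that depend only on $v$. No convergence of averages is required. For large $n$ put
\[
\gamma_n(v)=\frac{\log g_n(v)}{L_n(v)},\qquad\beta_n(v)=\frac{\log G_n(v)}{L_n(v)}.
\]

\begin{proposition}\label{pr:tame}
\begin{enumerate}[a)]
\item If $S$ is a $C^{1+}$ expanding map of the circle and $\log g$ is H\"older on all of $\T$, then every point is tame.
\item In the setting of \cite{Ke14}, every point that is regular in the sense of \cite[Theorem 3]{Ke14} is tame.
\item Almost every point is tame for each invariant probability $\mu$ with $\mu(E)=0$.
\item There is a finite set $\mathcal E\subset\R$ such that $v$ is tame whenever $\gamma_n(v)$ converges to a number outside $\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{th:main}
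Let $v$ be tame.
\begin{enumerate}[1.]
\item We have $\underline\sigma_\pm(v)=\liminf_np_n^\pm$ and $\overline\sigma_\pm(v)=\limsup_np_n^\pm$, where
\[
p_n^+=\begin{cases}s_*(1+\gamma_n(v))&\text{if }\beta_n(v)>-1,\\0&\text{otherwise},\end{cases}
\qquad p_n^-=\max\{0,-1-\beta_n(v)\}.
\]
\item The stability index exists at $v$ if and only if $\gamma=\lim_n\gamma_n(v)$ exists. In that case
\begin{equation}\label{eq:chi}
\sigma(v)=\chi(\gamma):=\begin{cases}s_*(1+\gamma)&\text{if }\gamma\ge-1,\\1+\gamma&\text{if }\gamma\le-1.\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $\Gamma=\lim\frac1n\log g_n(v)$ and $\Lambda=\lim\frac1nL_n(v)$ exist, then $\gamma=\Gamma/\Lambda$. So Proposition \ref{pr:tame}b and \eqref{eq:chi} give \cite[Theorem 3]{Ke14}, and they show that $\sigma_+(v)=\sigma_-(v)=0$ in the excluded case $\Gamma+\Lambda=0$. By Proposition \ref{pr:tame}d, the additional orbit condition in that theorem is superfluous except for finitely many values of $\Gamma/\Lambda$.
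\end{remark}

At a point that is not tame, both sides of a discontinuity must be taken into account. A \emph{cylinder} $Z$ of rank $n\ge1$ is a word $j_0\dots j_{n-1}$ for which the interval $\bigcap_{i<n}S^{-i}I_{j_i}$ is nonempty. We denote this interval by $Z$ as well, and we write $Z^-$ for the word without its last letter. Put $g_Z=\sup_Zg_n$, and let $G_Z$ be the minimum of $g_{Z'}$ over all prefixes $Z'$ of $Z$. This includes $Z$ itself and the empty word, which has the value $1$. Let $\ZZ_\epsilon(v)$ be the set of cylinders that meet $U_\epsilon(v)$ and satisfy $|Z|\le\epsilon<|Z^-|$. Its cardinality is bounded. For positive numbers $y,\tilde g,\tilde G$ define
\[
\Phi_+(y;\tilde g,\tilde G)=\begin{cases}(y/\tilde g)^{s_*}&\text{if }\tilde G>y,\\1&\text{if }\tilde G\le y,\end{cases}
\qquad\Phi_-(y;\tilde g,\tilde G)=\min\{1,\tilde G/y\}.
\]

\begin{theorem}\label{th:every}
Let $\Psi_\pm(v,\epsilon)=\max_{Z\in\ZZ_\epsilon(v)}\Phi_\pm(\epsilon;g_Z,G_Z)$. For every $v\in\T$,
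\[
\underline\sigma_\pm(v)=\liminf_{\epsilon\to0}\frac{\log\Psi_\pm(v,\epsilon)}{\log\epsilon},\qquad
\overline\sigma_\pm(v)=\limsup_{\epsilon\to0}\frac{\log\Psi_\pm(v,\epsilon)}{\log\epsilon}.
\]
\end{theorem}

\begin{example}[\textbf{A point that is not tame}]
Let $S$ be the doubling map, with $g=2$ on $(0,\frac12)$ and $g=\frac34$ on $(\frac12,1)$. Then $\gamma_n(0)=1$ for all $n$, and $\chi(1)=2s_*$. However, the cylinders to the left of $0$ give $\Psi_+(0,2^{-n})\asymp(2/3)^{ns_*}$, and $\sigma(0)=s_*\log_2\frac32$. Thus tameness cannot be dropped from Theorem \ref{th:main}.
\end{example}

The next theorem describes $1-\Sigma_\epsilon(v)$ itself. By Hypothesis \ref{h3} and Proposition \ref{pr:tame}c, it applies in particular to Lebesgue almost every point.

\begin{theorem}\label{th:exact}
Let $v$ be tame with $\liminf_n\gamma_n(v)>-1$. Then $1-\Sigma_\epsilon(v)\asymp\epsilon^{s_*-1}\nu(U_\epsilon(v))$ for small $\epsilon$. If $g$ is non-lattice, then
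\begin{equation}\label{eq:exact}
1-\Sigma_\epsilon(v)\sim\frac{K}{1+s_*}\;\epsilon^{s_*}\;\frac{\nu(U_\epsilon(v))}{m(U_\epsilon(v))}\qquad(\epsilon\to0).
\end{equation}
\end{theorem}

Finally, Theorem \ref{th:every} gives the dimensions of the complete level sets of the index, with non-tame points included. For $u\in\R$ let $T(u)$ be the number for which $-T(u)\log|S'|-u\log g$ has pressure zero. The function $T$ is convex and analytic.

\begin{corollary}\label{co:spectrum}
Let $u\in\R$ and $\gamma=-T'(u)$. Then
\[
\dim_H\{v\in\T:\ \sigma(v)\text{ exists and equals }\chi(\gamma)\}=T(u)+u\gamma .
\]
\end{corollary}

\begin{remark}
Spectra of this Legendre form were obtained for other classes of systems in \cite{WW,GK}. Here both signs of the index are covered, as is the value $0$.
\end{remark}

\subsection{The Anosov case}\label{ss:anosov}
Let $\hS$ be a $C^2$ Anosov diffeomorphism of $\mathbb T^2$, let $\hat g:\mathbb T^2\to(0,\infty)$ be H\"older, and let $F(\theta,x)=(\hS\theta,\hat g(\theta)h(x))$ map $\mathbb T^2\times I$ into itself. Here $h$ is continuous and nondecreasing, with $x(1+Ax^\alpha)^{-1/\alpha}\le h(x)\le x$. Assume that $\log\hat g$ has positive integral for the SRB measure of $\hS^{-1}$ and negative integral for some other invariant measure. Write $D_u$ for the derivative in the unstable direction of $\hS^{-1}$, and let $s_*$ be the positive zero of the pressure of $-\log|D_u\hS^{-1}|-s\log\hat g$.

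Let $\hppl$ be the upper boundary of the pullback attractor. Define the indices as before, with $\Sigma_\epsilon(\theta)$ the mean of $\epsilon^{-1}\min\{\hppl,\epsilon\}$ over the disc $B_\epsilon(\theta)$ with respect to Lebesgue measure $m^2$. Define $\gamma_n(\theta)$ and $\beta_n(\theta)$ by means of
\[
\hat g_n=\prod_{i=1}^n\hat g\circ\hS^{-i},\qquad\hat G_n=\min_{0\le k\le n}\hat g_k,\qquad\hat L_n=\log|D_u\hS^{-n}|.
\]

\begin{theorem}\label{th:anosov}
We have $m^2\{\hppl<y\}\asymp y^{s_*}$ for $0<y\le a$. Both conclusions of Theorem \ref{th:main} hold at every point $\theta\in\mathbb T^2$.
\end{theorem}

In particular, the exceptional set in \cite[Theorem 4]{Ke14} can be taken to consist precisely of the points at which $\gamma_n$ diverges, and at those points there is no index.

\section{Distortion estimates}

\subsection{Fibre maps}
By \eqref{eq:fibre}, $f_v(x)^{-\alpha}=g(v)^{-\alpha}(x^{-\alpha}+b)$ with some $b=b(v,x)\in[0,A]$. Induction gives
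\begin{equation}\label{eq:iterate}
0\le f_{n,v}(x)^{-\alpha}-(g_n(v)x)^{-\alpha}\le A\sum_{k=1}^ng_k(v)^{-\alpha}\qquad(0<x\le a).
\end{equation}
Put $G_\infty=\inf_{k\ge0}g_k$ and $Y=\sum_{k\ge0}g_k^{-\alpha}$. Taking $x=a$ in \eqref{eq:iterate}, we get
\begin{equation}\label{eq:envelope}
(a^{-\alpha}+A)^{-1/\alpha}\,Y^{-1/\alpha}\le\ppl\le a\,G_\infty .
\end{equation}
Call a measurable function $\varphi$ \emph{admissible} if $A_1^{-1}Y^{-1/\alpha}\le\varphi\le A_1G_\infty$ almost everywhere for some constant $A_1$. Thus $\ppl$ is admissible. So are all positive multiples of $Y^{-1/\alpha}$ and of $G_\infty$, because $Y^{-1/\alpha}\le G_\infty$.

\subsection{Cylinders}
We collect standard consequences of Hypothesis \ref{h1} and of H\"older continuity \cite{Bo,PP}. There are $D\ge1$ and $0<\rho_0\le\rho_1<1$ with the following properties. Let $Z$ have rank $n$, let $t\in Z$, and let $B$ be a Borel set. Then $S^nZ$ contains one of the $I_j$, and
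\begin{gather}
D^{-1}g_Z\le g_n(t)\le g_Z,\qquad D^{-1}G_Z\le G_n(t)\le G_Z,\qquad|Z|\asymp e^{-L_n(t)},\label{eq:dist}\\
m(Z\cap S^{-n}B)\asymp|Z|\,m(B\cap S^nZ).\label{eq:markov}
\end{gather}
The measure $\nu$ has no atoms, charges every cylinder, and satisfies
\begin{equation}\label{eq:conformal}
\nu(Z\cap S^{-n}B)=\int_{B\cap S^nZ}\big(e^{-L_n}g_n^{-s_*}\big)\circ(S^n|_Z)^{-1}\,d\nu,\qquad\nu(Z)\asymp|Z|\,g_Z^{-s_*}.
\end{equation}
If $Z'\subseteq Z$ has rank $n+k$, then $\log g_n$ and $L_n$ oscillate by at most $C\rho_1^k$ on $Z'$, and
\begin{equation}\label{eq:sub}
c\rho_0^k\le\frac{|Z'|}{|Z|}\le C\rho_1^k,\qquad c\rho_0^k\le\frac{\nu(Z')}{\nu(Z)}\le C\rho_1^k .
\end{equation}
For each real $s$,
\begin{equation}\label{eq:moment}
\int g_n^{-s}\,dm=\int\LL_s^n1\,dm\le C_s\,e^{n\psi(s)}.
\end{equation}
Lastly, $\zeta\nu$ is an ergodic invariant measure with $\int\log g\,d(\zeta\nu)=-\psi'(s_*)<0$. Hence $g_n\to0$ $\nu$-almost everywhere.

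\section{The distribution of $\ppl$: Proofs}

\subsection{Bounds up to constants}
The first lemma rests on a change of measure at a first passage time, as in the classical Cram\'er--Lundberg estimate.

\begin{lemma}\label{le:tail}
For all $z>0$ and $1\le i\le p$,
\[
m\{t\in I_i:G_\infty(t)<z\}\ge c\min\{1,z^{s_*}\}\qquad\text{and}\qquad m\{Y>z^{-\alpha}\}\le Cz^{s_*}.
\]
\end{lemma}

\begin{proof}
We may assume $z\le1$. Let $\mathcal C_z$ be the family of cylinders with $g_Z<z\le G_{Z^-}$. They are disjoint, and they cover $\nu$-almost all of $\T$ because $g_n\to0$ $\nu$-almost everywhere. As $g$ is bounded below, they satisfy $g_Z\asymp z$. Hence $|Z|\asymp z^{s_*}\nu(Z)$ by \eqref{eq:conformal}, and
\begin{equation}\label{eq:passage}
m\Big(I_i\cap\bigcup\mathcal C_z\Big)\asymp z^{s_*}\nu(I_i).
\end{equation}
Since $G_\infty<z$ on $\bigcup\mathcal C_z$, the first inequality follows.

For $j\ge0$ let $\tau_j(t)$ be the rank of the member of $\mathcal C_{e^{-j}}$ that contains $t$, or $\infty$ if there is none. Put $\tau_{-1}=0$. Then $\tau_{j-1}\le\tau_j$, and $m\{\tau_j<\infty\}\le Ce^{-s_*j}$ by \eqref{eq:passage}. If $\tau:=\tau_{j-1}(t)\le n<\tau_j(t)$, then both
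\[
g_n(t)\ge D^{-1}e^{-j}\qquad\text{and}\qquad g_n(t)\ge c\,e^{-j}g_{n-\tau}(S^\tau t).
\]
With $V=\sum_{n\ge0}\min\{1,g_n^{-\alpha}\}$ we therefore have
\[
Y_j:=\sum_{\tau_{j-1}\le n<\tau_j}g_n^{-\alpha}\le Ce^{\alpha j}\,1_{\{\tau_{j-1}<\infty\}}\,V\circ S^{\tau_{j-1}}.
\]
Fix $q\ge1$ with $\alpha q>s_*$. Since $\min\{1,g_n^{-\alpha q}\}\le g_n^{-s_*/2}$ and $\psi(s_*/2)<0$, estimate \eqref{eq:moment} shows that $V\in L^q(m)$. Applying \eqref{eq:markov} on each first passage cylinder, we obtain
\[
\|Y_j\|_q^q\le Ce^{\alpha qj}\,m\{\tau_{j-1}<\infty\}\le Ce^{(\alpha q-s_*)j}.
\]
These bounds grow geometrically, so $\|\sum_{j=0}^NY_j\|_q^q\le Ce^{(\alpha q-s_*)N}$. On $\{\tau_N=\infty\}$ the last sum equals $Y$. By Markov's inequality,
\[
m\{Y>e^{\alpha N}\}\le m\{\tau_N<\infty\}+Ce^{-\alpha qN}e^{(\alpha q-s_*)N}\le Ce^{-s_*N}.
\]
Now take $N=\lfloor\log(1/z)\rfloor$.
\end{proof}

Lemma \ref{le:tail} and \eqref{eq:envelope} prove part 1 of Theorem \ref{th:tail}. In particular $\ppl>0$ almost everywhere, and $\ppl^{-s}\in L^1(m)$ for $s<s_*$. Next we transfer the lemma to cylinders.

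\begin{proposition}\label{pr:cyl}
Let $\varphi$ be admissible. There are $c,C>0$ such that, for every cylinder $Z$ of rank $n$,
\begin{align}
\varphi&\le CG_Z&&\text{a.e.\ on }Z,\label{eq:cyl0}\\
m\{t\in Z:\varphi(t)<y\}&\ge c\,|Z|\min\{1,(y/g_Z)^{s_*}\}&&\text{for all }y>0,\label{eq:cyl1}\\
m\{t\in Z:\varphi(t)<y\}&\le C\,|Z|\,(y/g_Z)^{s_*}&&\text{for }0<y\le c\,n^{-1/\alpha}G_Z.\label{eq:cyl2}
\end{align}
\end{proposition}

\begin{proof}
For $t\in Z$ we have $G_\infty(t)\le G_Z$, which gives \eqref{eq:cyl0}. Also $G_\infty(t)\le g_ZG_\infty(S^nt)$. Since $S^nZ$ contains some $I_i$, estimate \eqref{eq:cyl1} follows from \eqref{eq:markov} and the first part of Lemma \ref{le:tail}. Finally,
\[
Y(t)\le D^\alpha nG_Z^{-\alpha}+D^\alpha g_Z^{-\alpha}\,Y(S^nt).
\]
If $\varphi(t)<y$, then the left-hand side exceeds $(A_1y)^{-\alpha}$. If the constant $c$ in \eqref{eq:cyl2} is small, the first term on the right is at most half of this. Then $Y(S^nt)>(Cy/g_Z)^{-\alpha}$, and \eqref{eq:cyl2} follows from \eqref{eq:markov} and the second part of Lemma \ref{le:tail}.
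\end{proof}

\subsection{Proof of Theorem \ref{th:tail}, part 2}
We locate the first singularity of the Mellin transform of the distribution of $\ppl$. Mellin transforms were used for random affine recursions in \cite{CLNP}. The gain of integrability obtained by subtracting the linearised recursion is Goldie's idea \cite{Go}, and the combination of transfer operators with a Tauberian theorem is that of \cite{PP}; compare also \cite{La}.

Let $\mathcal F$ be the space of H\"older functions from Section \ref{s:transfer}. For $w\in\mathcal F$ and $\re s<s_*$ put $M_s(w)=\int w\,\ppl^{-s}\,dm$. Let
\[
R_s=\ppl^{-s}-(g\cdot\ppl\circ S)^{-s}.
\]
A change of variables gives $M_s(\LL_sw)=\int w\,(g\cdot\ppl\circ S)^{-s}dm$, so that $M_s((1-\LL_s)w)=\int wR_s\,dm$. For $0<\re s<s_*$ the operator $1-\LL_s$ is invertible (Lemma \ref{le:resolvent}), and hence
\begin{equation}\label{eq:mellin}
M_s(w)=\int R_s\cdot(1-\LL_s)^{-1}w\;dm .
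\end{equation}
By \eqref{eq:fibre} and the invariance of $\ppl$, there is a function $b$ with values in $[0,A]$ such that
\[
R_s=(g\cdot\ppl\circ S)^{-s}\Big((1+b\cdot\ppl^\alpha\circ S)^{s/\alpha}-1\Big).
\]
Therefore $|R_s|\le C\,\ppl^{\alpha-\re s}\circ S$, locally uniformly in $s$. By part 1 and \eqref{eq:markov}, the map $s\mapsto R_s\in L^1(m)$ is holomorphic on the larger half plane $\re s<s_*+\alpha$. In particular the integral in \eqref{eq:K} is finite.

Let $W$ be a cylinder or all of $\T$. By \eqref{eq:mellin} and Lemma \ref{le:resolvent}, the function
\begin{equation}\label{eq:pole}
M_s(1_W)-\frac{s_*K\,\nu(W)}{s_*-s}
\end{equation}
extends holomorphically to a neighbourhood of the line $\re s=s_*$. The lower bound in part 1 gives $M_s(1)\ge c/(s_*-s)$ for real $s\uparrow s_*$, so $K>0$.

We now use the Wiener--Ikehara theorem \cite[Chapter III]{Ko} in the following form. Let $\kappa$ be a positive measure on $[0,\infty)$ whose Laplace transform converges for $\re z>1$. If $\int e^{-zx}d\kappa(x)-c_0/(z-1)$ extends continuously to $\re z\ge1$, then $e^{-x}\kappa([0,x])\to c_0$ as $x\to\infty$.

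Let $X=\log(a/\ppl)\ge0$, and let $\kappa$ be the image under $X$ of the measure $1_We^{(s_*+1)X}m$. Its Laplace transform is $a^sM_s(1_W)$ with $s=s_*+1-z$. By \eqref{eq:pole} the theorem applies with $c_0=a^{s_*}s_*K\nu(W)$. Integration by parts gives
\begin{align*}
m\{t\in W:X(t)>x\}&=\int_{(x,\infty)}e^{-(s_*+1)u}\,d\kappa(u)\\
&=-e^{-(s_*+1)x}\kappa([0,x])+(s_*+1)\int_x^\infty e^{-(s_*+1)u}\kappa([0,u])\,du
\sim\frac{c_0}{s_*}\,e^{-s_*x}.
\end{align*}
With $y=ae^{-x}$ this is \eqref{eq:tail} for $J=W$. A general interval is approximated from inside and from outside by finite unions of cylinders, since $\nu$ has no atoms. \qed

\subsection{Uniformity over all cylinders}

\begin{proposition}\label{pr:uniform}
Let $g$ be non-lattice. For each $\eta>0$ there is $\delta>0$ such that, for every cylinder $Z$ of any rank $n$ and every $0<y\le\delta n^{-1/\alpha}G_Z$,
\[
\left|\frac{m\{t\in Z:\ppl(t)<y\}}{K\,y^{s_*}\nu(Z)}-1\right|\le\eta .
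\]
\end{proposition}

\begin{proof}
It suffices to obtain an error $O(\eta)$ for small $\eta$. Since $\ppl(t)=f_{n,t}(\ppl(S^nt))$, estimates \eqref{eq:iterate} and \eqref{eq:dist} give
\[
0\le\ppl^{-\alpha}-(g_n\cdot\ppl\circ S^n)^{-\alpha}\le AD^\alpha\delta^\alpha y^{-\alpha}
\]
almost everywhere on $Z$. For small $\delta$ we thus have, up to null sets in $Z$,
\[
\{g_n\cdot\ppl\circ S^n<y\}\subseteq\{\ppl<y\}\subseteq\{g_n\cdot\ppl\circ S^n<(1+\eta)y\}.
\]
Choose $k$, independent of $n$, such that $g_n$ and $e^{L_n}$ vary by a factor of at most $1+\eta$ on each cylinder $Z'\subseteq Z$ of rank $n+k$. Fix $t'\in Z'$ and put $W=S^nZ'$, which is a cylinder of rank $k$. Then $m\{t\in Z':\ppl(t)<y\}$ lies between the two numbers
\[
(1+\eta)^{\pm1}e^{-L_n(t')}\,m\big\{t\in W:\ppl(t)<(1+\eta)^{\pm2}y/g_n(t')\big\}.
\]
There are only finitely many such $W$, and $y/g_n(t')\le D\delta$. If $\delta$ is small enough, \eqref{eq:tail} shows that both numbers equal
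\[
(1+O(\eta))\,Ky^{s_*}e^{-L_n(t')}g_n(t')^{-s_*}\nu(W).
\]
By \eqref{eq:conformal} this is $(1+O(\eta))Ky^{s_*}\nu(Z')$. Summing over $Z'$ completes the proof.
\end{proof}

\section{The stability index: Proofs}

\subsection{Boxes over cylinders}
Let $w_+(x,y)=\max\{y-x,0\}$ and $w_-(x,y)=\min\{x,y\}$. Both are nondecreasing in $y$. For fixed $v$ put
\[
Q_\pm(\epsilon)=\int_{U_\epsilon(v)}w_\pm(\ppl,\epsilon)\,dm .
\]
Then $Q_+(\epsilon)=2\epsilon^2(1-\Sigma_\epsilon(v))$ and $Q_-(\epsilon)=2\epsilon^2\Sigma_\epsilon(v)$, and both functions are nondecreasing in $\epsilon$.

\begin{lemma}\label{le:box}
Let $\varphi$ be admissible and $M\ge1$. There is $C\ge1$ such that the following holds with $\ell_n=Cn^{1/\alpha}$. If $Z$ has rank $n$, if $\tilde g$ and $\tilde G$ are within a factor $M$ of $g_Z$ and $G_Z$, and if $y>0$, then
\begin{align}
\int_Zw_\pm(\varphi,y/\ell_n)\,dm&\le C\,y\,|Z|\,\Phi_\pm(y;\tilde g,\tilde G),\label{eq:boxup}\\
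\int_Zw_\pm(\varphi,Cy)\,dm&\ge\ell_n^{-1}\,y\,|Z|\,\Phi_\pm(y;\tilde g,\tilde G).\label{eq:boxlow}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities persist when $C$ is increased, so the cases can be treated separately.

\emph{Sign $-$.} Estimate \eqref{eq:boxup} follows from \eqref{eq:cyl0}. Apply \eqref{eq:cyl2} at the level $c'n^{-1/\alpha}G_Z$, which is at most $c'g_Z$. For a small constant $c'$ it shows that $\varphi\ge c'n^{-1/\alpha}G_Z$ on at least half of $Z$. This gives \eqref{eq:boxlow}.

\emph{Sign $+$, with $\tilde G\le y$.} Here $\Phi_+=1$, and \eqref{eq:boxup} is trivial. By \eqref{eq:cyl0}, $\varphi\le(C-1)y$ almost everywhere on $Z$ if $C$ is large. This gives \eqref{eq:boxlow}.

\emph{Sign $+$, with $\tilde G>y$.} For large $C$ the level $y/\ell_n$ lies in the range of \eqref{eq:cyl2}. As $w_+(\varphi,y/\ell_n)\le y\,1_{\{\varphi<y/\ell_n\}}$, we get \eqref{eq:boxup}. On the other hand, $w_+(\varphi,2y)\ge y\,1_{\{\varphi<y\}}$ and $y/g_Z\le y/G_Z\le M$. So \eqref{eq:cyl1} gives \eqref{eq:boxlow}.
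\end{proof}

\subsection{Proof of Theorem \ref{th:every}}
The family $\ZZ_\epsilon(v)$ is part of a Moran cover, a device from \cite{PW} that is also used in \cite{WW}. By \eqref{eq:sub}, its members have length $\asymp\epsilon$ and rank at most $C|\log\epsilon|$. They are disjoint, lie in $U_{2\epsilon}(v)$, and cover $U_\epsilon(v)$ up to a finite set. In particular their number is bounded. Put $\ell(\epsilon)=C|\log\epsilon|^{1/\alpha}$ with a large $C$. We sum \eqref{eq:boxup} over $\ZZ_\epsilon(v)$, and we apply \eqref{eq:boxlow} to a cylinder at which the maximum $\Psi_\pm$ is attained. This gives
\[
Q_\pm\big(\epsilon/\ell(\epsilon)\big)\le C\epsilon^2\,\Psi_\pm(v,\epsilon),\qquad
Q_\pm(C\epsilon)\ge\ell(\epsilon)^{-1}\epsilon^2\,\Psi_\pm(v,\epsilon).
\]
The maps $\epsilon\mapsto\epsilon/\ell(\epsilon)$ and $\epsilon\mapsto C\epsilon$ are homeomorphisms near $0$, and they change $\log\epsilon$ by a factor $1+o(1)$. Hence $\log Q_\pm(\epsilon)/\log\epsilon$ and $2+\log\Psi_\pm(v,\epsilon)/\log\epsilon$ have the same lower limit and the same upper limit. \qed

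\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}
We suppress the argument $v$, and constants may now depend on $v$. The increments of $\log g_n$ and of $L_n$ are bounded, and
\begin{equation}\label{eq:Lgrowth}
L_n-L_k\ge(n-k)\log\lambda-C\qquad(0\le k\le n).
\end{equation}

\emph{Part 1.} Put $y_n=e^{-L_n}$. Then $\Phi_\pm(y_n;g_n,G_n)=y_n^{p_n^\pm}$. By \eqref{eq:tame} and \eqref{eq:dist}, every cylinder $Z$ of rank $n$ that meets $U_{r_n}(v)$ satisfies
\begin{equation}\label{eq:neighbours}
|Z|\asymp y_n,\qquad g_Z\asymp g_n,\qquad G_Z\asymp G_n .
\end{equation}
Let $\epsilon_n'=\min\{r_n,y_n/\ell_n\}$ and $\epsilon_n''=Cy_n$ with a large $C$. A bounded number of these cylinders cover $U_{\epsilon_n'}(v)$ up to a finite set, and one that has $v$ in its closure is contained in $U_{\epsilon_n''}(v)$. Lemma \ref{le:box} yields
\begin{equation}\label{eq:sandwich}
Q_\pm(\epsilon_n')\le C\,y_n^{2+p_n^\pm},\qquad Q_\pm(\epsilon_n'')\ge c\,n^{-1/\alpha}\,y_n^{2+p_n^\pm}.
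\end{equation}
Moreover, $\log\epsilon_n'\sim\log\epsilon_n''\sim\log y_n\sim\log y_{n+1}$. Every small $\epsilon$ lies between two consecutive terms of $(\epsilon_n')$, and likewise of $(\epsilon_n'')$. Since $Q_\pm$ is monotone, the lower and upper limits of $\log Q_\pm(\epsilon)/\log\epsilon$ can be computed along either sequence. By \eqref{eq:sandwich} they are those of $2+p_n^\pm$.

\emph{Part 2.} We first note that
\begin{equation}\label{eq:beta}
\beta_n\le\min\{0,\gamma_n\},\qquad\liminf_n\beta_n=\min\{0,\liminf_n\gamma_n\}.
\end{equation}
The inequality is clear. If $b<\min\{0,\liminf\gamma_n\}$, then $\log g_k\ge bL_k-C$ for all $k$, and so $\log G_n\ge bL_n-C$ by \eqref{eq:Lgrowth}. This proves the identity.

Suppose that $\gamma_n\to\gamma$. Then $\beta_n\to\min\{0,\gamma\}$, so $p_n^-\to\max\{0,-1-\gamma\}$. If $\gamma>-1$, then $\beta_n>-1$ for large $n$, and $p_n^+\to s_*(1+\gamma)$. If $\gamma\le-1$, then $0\le p_n^+\le s_*\max\{0,1+\gamma_n\}\to0$. This proves \eqref{eq:chi}.

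Conversely, suppose that the index exists, so that $p_n^\pm\to\sigma_\pm$ by part 1. If $\sigma_+>0$, then $p_n^+=s_*(1+\gamma_n)$ for large $n$, and $\gamma_n$ converges. If $\sigma_->0$, then $\beta_n\to-1-\sigma_-$. If $\sigma_+=\sigma_-=0$, then $\beta_n\to-1$, because
\[
-1-p_n^-\le\beta_n\le-1+p_n^+/s_* .
\]
It remains to show that $\beta_n\to\beta<0$ implies $\gamma_n\to\beta$. Choose $k=k(n)\le n$ with $g_k=G_n$. Then $k\to\infty$ and $G_k=G_n$, so $\beta(L_n-L_k)=o(n)$. By \eqref{eq:Lgrowth}, $n-k=o(n)$. Therefore $\log g_n=\log g_k+o(n)=\beta L_n+o(n)$. \qed

\subsection{Proof of Theorem \ref{th:exact}}
Again $g_n$, $G_n$ and $L_n$ are evaluated at $v$. By \eqref{eq:beta} there is $\delta>0$ with $G_n\ge e^{-L_n+3\delta n}$ for large $n$. Given a small $\epsilon$, let $n$ be the largest integer with $r_n\ge\epsilon$. Then $\log\epsilon=-L_n+o(n)$. Choose $\eta>0$ with $(\inf g)^\eta\ge e^{-\delta}$, put $N=n+\lfloor\eta n\rfloor$, and let $\mathcal W$ be the family of cylinders of rank $N$ that meet $U_\epsilon(v)$.

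By \eqref{eq:neighbours}, each $Z\in\mathcal W$ satisfies $G_Z\ge c\,e^{-\delta n}G_n\ge\epsilon\,e^{\delta n}$ once $\epsilon$ is small. Hence $\epsilon N^{1/\alpha}/G_Z\to0$ uniformly. In the non-lattice case, Proposition \ref{pr:uniform} gives
\begin{equation}\label{eq:each}
m\{t\in Z:\ppl(t)<y\}=(K+o(1))\,y^{s_*}\nu(Z)
\end{equation}
as $\epsilon\to0$, uniformly in $Z\in\mathcal W$ and $0<y\le\epsilon$.

At most two members of $\mathcal W$ are not contained in $U_\epsilon(v)$. We claim that they are negligible. Put $\omega_n=e^{-L_n}g_n^{-s_*}$. By \eqref{eq:conformal}, \eqref{eq:sub} and \eqref{eq:neighbours}, each of them has $\nu$-measure at most $C\rho_1^{\eta n}\omega_n$. Now take nested cylinders that have $v$ in their closures. The one of rank $n$ has length $\asymp e^{-L_n}$ and $\nu$-measure $\asymp\omega_n$. By \eqref{eq:sub}, one of rank $n+o(n)$ has length less than $\epsilon$, and so lies in $U_\epsilon(v)$. Thus $\nu(U_\epsilon(v))\ge e^{-o(n)}\omega_n$, which proves the claim.

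We sum \eqref{eq:each} first over the members of $\mathcal W$ contained in $U_\epsilon(v)$, and then over all of $\mathcal W$. This shows that
\[
m\{t\in U_\epsilon(v):\ppl(t)<y\}=(K+o(1))\,y^{s_*}\nu(U_\epsilon(v))
\]
uniformly in $0<y\le\epsilon$. The integral of the left-hand side over $y\in(0,\epsilon)$ is $Q_+(\epsilon)$, and \eqref{eq:exact} follows. Without the non-lattice condition, \eqref{eq:cyl1}, \eqref{eq:cyl2} and \eqref{eq:conformal} show that the left-hand side of \eqref{eq:each} is $\asymp y^{s_*}\nu(Z)$. The same argument then gives the first assertion. \qed

\subsection{Proof of Corollary \ref{co:spectrum}}
Let $\mu_u$ be the equilibrium state of $-T(u)\log|S'|-u\log g$. It is ergodic and has no atoms. By standard thermodynamic formalism \cite{PP,PW},
\[
\frac{\int\log g\,d\mu_u}{\int\log|S'|\,d\mu_u}=-T'(u)=\gamma,\qquad
\dim_H\mu_u=\frac{h_{\mu_u}(S)}{\int\log|S'|\,d\mu_u}=T(u)+u\gamma .
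\]
By Proposition \ref{pr:tame}c and Theorem \ref{th:main}, $\sigma=\chi(\gamma)$ holds $\mu_u$-almost everywhere. This is the lower bound.

For the upper bound fix $\delta>0$, and let $v$ be any point with $\sigma(v)=\chi(\gamma)$. We claim that there are cylinders $Z$ of arbitrarily large rank with
\begin{equation}\label{eq:cover}
\dist(v,Z)\le C|Z|\qquad\text{and}\qquad g_Z^{\,u}\le|Z|^{-u\gamma-\delta}.
\end{equation}
If $\gamma>-1$, Theorem \ref{th:every} gives $\Psi_+(v,\epsilon)=\epsilon^{s_*(1+\gamma)+o(1)}$. A cylinder at which this maximum is attained has $g_Z=\epsilon^{-\gamma+o(1)}$ and $|Z|\asymp\epsilon$, so it satisfies \eqref{eq:cover} for small $\epsilon$.

Let $\gamma\le-1$. Then $u>0$, because $T$ is convex and $-T'(0)>0$. By Theorem \ref{th:every}, some $\tilde Z\in\ZZ_\epsilon(v)$ has $G_{\tilde Z}\le\epsilon^{-\gamma+o(1)}$. For $\gamma<-1$ this follows from $\sigma_-(v)=-1-\gamma$. For $\gamma=-1$ it follows from $\sigma_+(v)=0$ and $G_{\tilde Z}\le g_{\tilde Z}$. Let $Z$ be a prefix of $\tilde Z$ with $g_Z=G_{\tilde Z}$. Its rank tends to infinity as $\epsilon\to0$, because $g_Z\to0$. Since $|Z|\ge c\epsilon$ and $\dist(v,Z)\le\epsilon$, it satisfies \eqref{eq:cover} for small $\epsilon$.

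For the cylinders in \eqref{eq:cover} we have $|Z|^{T(u)+u\gamma+2\delta}\le|Z|^{T(u)+\delta}g_Z^{-u}$. The right-hand side is summable over all cylinders, because the corresponding pressure is negative. The $C|Z|$-neighbourhoods of these cylinders cover each point of the level set infinitely often. Its dimension is therefore at most $T(u)+u\gamma+2\delta$. \qed

\section{Proofs for hyperbolic systems}

\subsection{The set of tame points: Proof of Proposition \ref{pr:tame}}
a) Bounded distortion along the inverse branches of $S^n$ gives \eqref{eq:tame} with $r_n=c\,e^{-L_n(v)}$.

b) A regular point comes with integers $n_k$, where $n_{k+1}/n_k\to1$, and with radii $\epsilon_k\asymp e^{-L_{n_k}(v)}$ such that $S^{n_k}$ is a diffeomorphism on $U_{\epsilon_k}(v)$; see \cite[Theorem 3 and (5.1)]{Ke14}. By the standing distortion assumptions of that paper, \eqref{eq:tame} holds on this interval up to time $n_k$. Given $n$, take the least $n_k\ge n$ and put $r_n=\epsilon_k$.

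c) and d) Suppose that the orbit of $v$ avoids $E$. The cylinder of rank $n$ around $v$ contains an interval centred at $v$ of radius $c\,e^{-L_n(v)}\dist(S^nv,E)$. So $v$ is tame if $\log\dist(S^nv,E)=o(n)$.

If $v$ is not tame, there is thus $\delta>0$ such that $\dist(S^nv,E)\le e^{-\delta n}$ for infinitely many $n$. Put $\eta=\delta/(2\log\sup|S'|)$. For such a large $n$, let $J$ be the open interval between $S^nv$ and the nearest point of $E$. By induction on $k\le\eta n$, the set $S^kJ$ is an interval of length at most $e^{-\delta n/2}$ with an endpoint in $E$, and so it lies in a single $I_j$. This has two consequences.

First, the orbit of $v$ visits every neighbourhood of $E$ with upper frequency at least $\eta/(1+\eta)$. If $\mu(E)=0$, then the $\mu$-measure of the $r$-neighbourhood of $E$ tends to $0$ with $r$. By Birkhoff's theorem, the frequency of visits to it then decreases to $0$ at almost every point. As $\mu$-almost every orbit avoids $E$, this proves c).

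Second, from time $n$ to time $n+\lfloor\eta n\rfloor$ the orbit follows the itinerary of a one-sided limit at a point of $E$. There are finitely many such itineraries, and they are eventually periodic. Let $\mathcal E$ consist of the ratios of the averages of $\log g$ and $\log|S'|$ over their periods. If $\gamma_n(v)\to\gamma$, then the sum of $\log g-\gamma\log|S'|$ over this orbit segment is $o(n)$. By bounded distortion, it also equals $\eta n$ times the corresponding periodic average, up to $O(1)$. Hence $\gamma\in\mathcal E$. Finally, if the orbit of $v$ meets $E$, then its itinerary ends with one of these itineraries, and again $\gamma\in\mathcal E$. This proves d). \qed

\subsection{Anosov surface diffeomorphisms: Proof of Theorem \ref{th:anosov}}
Take a Markov partition into small rectangles $R_i$. We use three standard facts. For the first two see \cite[Remark 4, Example 2 and Section 6.3]{Ke14}, which rest on \cite[Lemma 1.6]{Bo} and on the $C^{1+}$ regularity of the invariant foliations \cite[Theorem III.3.1]{Ma}.
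\begin{enumerate}[i)]
\item Projection along the stable fibres of $\hS^{-1}$ defines a factor map $\Pi$ onto a Markov map $S$ as in Hypothesis \ref{h1}. There is a piecewise H\"older function $\log g$, satisfying Hypothesis \ref{h3} and giving the same $s_*$, such that $\hat g_n\asymp g_n\circ\Pi$ and $\hat L_n=L_n\circ\Pi+O(1)$ almost everywhere, uniformly in $n$.
\item On each $R_i$, the map $\Pi$ is the first coordinate of a bi-Lipschitz chart onto a product of two intervals.
\item There is $c_0>0$ such that $\hat g_k(\theta')\asymp\hat g_k(\theta)$ and $\hat L_k(\theta')=\hat L_k(\theta)+O(1)$ whenever $k\le n$ and $\dist(\theta,\theta')\le c_0e^{-\hat L_n(\theta)}$.
\end{enumerate}
For iii), join $\theta$ to $\theta'$ by an unstable and a stable segment. The lengths of their images under $\hS^{-j}$, $j\le n$, are exponentially small in $n-j$ and in $j$, respectively, so the H\"older errors are summable.

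The derivation of \eqref{eq:envelope} applies to $\hppl$ with $\hat g_k$ in place of $g_k$. By i),
\begin{equation}\label{eq:hatenv}
c\,Y^{-1/\alpha}\circ\Pi\le\hppl\le C\,G_\infty\circ\Pi\qquad\text{almost everywhere}.
\end{equation}
Together with ii) and Lemma \ref{le:tail}, this proves the tail estimate.

Fix any $\theta$, and put $y_n=e^{-\hat L_n(\theta)}$ and $B=B_{c_0y_n}(\theta)$. Consider the cylinders $Z$ of rank $n$ for which $B\cap\Pi^{-1}Z$ has positive measure. By i) and iii) they satisfy
\[
|Z|\asymp y_n,\qquad g_Z\asymp\hat g_n(\theta),\qquad G_Z\asymp\hat G_n(\theta).
\]
By ii) their number is bounded. Also by ii), each set $B\cap\Pi^{-1}Z$ is contained in a coordinate box $Z\times J'$ with $|J'|\asymp y_n$, and this box lies in $B_{Cy_n}(\theta)$.

Put $\hat Q_\pm(\epsilon)=\int_{B_\epsilon(\theta)}w_\pm(\hppl,\epsilon)\,dm^2$. The functions $w_\pm$ are monotone in their first argument, and both bounds in \eqref{eq:hatenv} are admissible functions composed with $\Pi$. So Lemma \ref{le:box} and Fubini's theorem on the boxes $Z\times J'$ give
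\[
\hat Q_\pm(y_n/\ell_n)\le C\,y_n^{3+p_n^\pm},\qquad\hat Q_\pm(Cy_n)\ge c\,n^{-1/\alpha}\,y_n^{3+p_n^\pm}
\]
for large $n$. This is the analogue of \eqref{eq:sandwich}, the normalisation $2\epsilon^2$ being replaced by $\pi\epsilon^3$. The rest of Section \ref{ss:main} uses only monotonicity in $\epsilon$, bounded increments and \eqref{eq:Lgrowth}, and it applies without change. \qed

\section{Transfer operators for $S$}\label{s:transfer}
Let $\mathcal F$ be a Banach space of complex H\"older functions on the one-sided Markov chain, with an exponent so small that it contains $\log|S'|$ and $\log g$. It also contains the indicator functions of cylinders. The family $s\mapsto\LL_s$ of operators on $\mathcal F$ is entire. We use the following results from \cite[Theorems 2.2 and 4.5, Proposition 4.6]{PP}.
\begin{enumerate}[i)]
\item For real $s$, the number $e^{\psi(s)}$ is a simple eigenvalue of $\LL_s$, and the rest of the spectrum lies in a strictly smaller disc. The eigenvalue and its projection $P_s$ extend holomorphically to a complex neighbourhood of $s$.
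\item For real $s$ and $\tau$, the spectral radius of $\LL_{s+i\tau}$ is at most $e^{\psi(s)}$. If equality holds, then $g^{-i\tau}=\omega\cdot\xi\circ S/\xi$ for a constant $\omega$ and a function $\xi\in\mathcal F$, both of modulus one. In that case $\LL_{s+i\tau}$ is conjugate to $\omega\LL_s$.
\end{enumerate}

\begin{lemma}\label{le:resolvent}
The operator $1-\LL_s$ is invertible for $0<\re s<s_*$. If $g$ is non-lattice, then for each $w\in\mathcal F$ the $\mathcal F$-valued function
\[
(1-\LL_s)^{-1}w-\frac{\nu(w)\,\zeta}{\psi'(s_*)\,(s_*-s)}
\]
extends holomorphically to a neighbourhood of the line $\re s=s_*$.
\end{lemma}

\begin{proof}
The first claim follows from ii), since $\psi<0$ on $(0,s_*)$. Suppose that $1$ lies in the spectrum of $\LL_{s_*+i\tau}$ for some $\tau\ne0$. Then equality holds in ii), and $\omega=1$ by i). So the sums of $\tau\log g$ over periodic orbits belong to $2\pi\mathbb Z$, contrary to the non-lattice condition. Hence $(1-\LL_s)^{-1}$ is holomorphic near every point of the line other than $s_*$.

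Near $s_*$, fact i) shows that $(1-\LL_s)^{-1}$ differs from $(1-e^{\psi(s)})^{-1}P_s$ by a holomorphic function. It remains to observe that $P_{s_*}w=\nu(w)\zeta$ and $1-e^{\psi(s)}=\psi'(s_*)(s_*-s)+O(|s-s_*|^2)$.
\end{proof}

\end{document}
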